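\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm d}

\title{On the convergence of the randomised F-KPP equation\\ to a travelling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fisher--Kolmogorov--Petrovskii--Piskunov (F-KPP) equation on the line with a bounded and mixing random growth rate. In the ballistic phase we prove the analogue of the theorem of Kolmogorov, Petrovskii and Piskunov: for almost every environment, all solutions with steep initial data converge, up to a time shift, to one and the same random travelling wave. The convergence is uniform in space and has a polynomial rate, although the fronts are in general neither bounded nor monotone. We also show that the ballisticity condition marks a phase transition. In two-valued i.i.d.\ environments in which it strictly fails, the solution is, at arbitrarily large times, at distance almost one from every entire solution.
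\end{abstract}

\section{Introduction}

Branching Brownian motion in a spatially random environment (BBMRE) and its dual, the randomised F-KPP equation, have been studied with increasing precision. The speed of the front was found by Freidlin and G\"artner, see \cite{Fr}. Gaussian fluctuations and logarithmic bounds on the delay behind the linearised equation were obtained in \cite{No,CD,DS}. Tightness of the maximum was proved by \v Cern\'y, Drewitz and Oswald \cite{CDO}, and on the lattice in \cite{Kr,CDa}. These results concern the position of the front or of the maximum. This article concerns the shape of the front, which was the subject of the original paper \cite{KPP}.

\subsection{Homogeneous F-KPP equation}

Let $w$ solve $\partial_tw=\frac12\partial_x^2w+w(1-w)$ with $w(0,\cdot)=\one_{(-\infty,0]}$, and let $U(t,x)$ be the travelling wave of minimal speed. The theorem of \cite{KPP} says that for a suitable time shift $s(t)$,
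\begin{equation}\label{KPPthm}
\sup_{x}|w(t,x)-U(t-s(t),x)|\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Bramson \cite{Br} extended this to all sufficiently steep initial data and showed that $s(t)$ grows logarithmically. In periodic media, \eqref{KPPthm} holds with a pulsating wave \cite{DGM,Gi,HNRR}. These proofs rely on invariance under a group of spatial translations.

\subsection{Randomised F-KPP equation}

In a random environment the equation reads
\begin{equation}\label{FKPP}
\partial_tw=\tfrac12\partial_x^2w+\xi(x)F(w),\qquad t>0,\ x\in\R .
\end{equation}
For Heaviside data, $w(t,x)$ is the probability that the BBMRE started at $x$ has a particle to the left of the origin at time $t$.

There is a natural candidate for $U$. Nadin \cite{Na} constructed in every environment a \emph{critical travelling wave}, as the limit of Heaviside solutions started further and further away. The same entire solution is used in \cite[Proposition 3.5]{CDO}. There are, however, reasons to doubt \eqref{KPPthm}. By \cite{CDS}, the front of $w$ can have unbounded width, and it can develop separate bumps far ahead of the invaded region. For \eqref{KPPthm} to hold, $U$ must reproduce all of these bumps with a common time shift and with an error tending to zero.

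We show that it does so in the ballistic phase, which is the setting of \cite{CD,DS,CDS,CDO}. We also show that outside this phase no entire solution need do so.

\section{Definition of the model and the main results}

Let $\xi=(\xi(x))_{x\in\R}$ be a measurable process with law $\PP$, and put $\mathcal F_A=\sigma(\xi(x):x\in A)$.

\begin{assumption}\label{A1}
The law of $\xi$ is invariant under integer shifts, and $0<\ei\le\xi\le\es<\infty$ for two constants $\ei,\es$. There is a summable sequence $\psi$ such that, for all integers $j<i$ and all bounded $\mathcal F_{[i,\infty)}$-measurable $Z$,
\[
\big|\E[Z\mid\mathcal F_{(-\infty,j]}]-\E[Z]\big|\le\psi(i-j)\|Z\|_\infty .
\]
\end{assumption}

\begin{assumption}\label{A2}
$F\in C^2([0,1])$ is concave, $F(0)=F(1)=0$ and $F'(0)=1$.
\end{assumption}

These follow from the first two assumptions of \cite{CDO}, in the normalisation used there. Solutions of \eqref{FKPP} are mild solutions with values in $[0,1]$. An \emph{entire} solution is one defined for all $t\in\R$. We write $w^y$ for the solution with $w^y(0,\cdot)=\one_{(-\infty,y]}$. For $x>y$, let $T^y(x)$ be the first time at which $w^y(\cdot,x)=1/2$.

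Under $P_x$, let $X$ be a Brownian motion started at $x$, and let $H_y$ be its hitting time of $y$. For $\lambda\ge\es$ define $\phi_\lambda$ by $\phi_\lambda(0)=1$ and
\begin{equation}\label{phi}
\frac{\phi_\lambda(x)}{\phi_\lambda(y)}=E_x\Big[e^{\int_0^{H_y}(\xi(X_s)-\lambda)\D s}\Big],\qquad y\le x .
\end{equation}
The function $\gamma(\lambda)=-\E[\ln\phi_\lambda(1)]$ is increasing and strictly concave, and $\gamma(\lambda)\sim\sqrt{2\lambda}$ at infinity. Set
\[
v_0=\inf_{\lambda>\es}\frac{\lambda}{\gamma(\lambda)},\qquad v_c=\frac1{\gamma'(\es+)} .
\]

\begin{assumption}[Ballistic phase]\label{A3}
$v_0>v_c$.
\end{assumption}

This is the third assumption of \cite{CDO}. By concavity, it holds exactly when the infimum is attained at some $\lambda_*>\es$, and then
\begin{equation}\label{lstar}
\gamma(\lambda_*)=\lambda_*\gamma'(\lambda_*).
\end{equation}
Otherwise $v_0=\es/\gamma(\es)$.

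\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, the following holds for almost every $\xi$.
\begin{enumerate}
\item[(a)] The limit $U^\xi(t,x)=\lim_{y\to-\infty}w^y(T^y(0)+t,x)$ exists, uniformly in $x\in\R$ and locally uniformly in $t$. It is an entire solution, strictly increasing in $t$, with $U^\xi(t,-\infty)=1$ and $U^\xi(t,+\infty)=0$. The times $T(z)$ defined by $U^\xi(T(z),z)=1/2$ satisfy $T(z)/z\to1/v_0$ as $|z|\to\infty$, and
\begin{equation}\label{cov}
U^\xi(t+T(z),x+z)=U^{\xi(z+\cdot)}(t,x),\qquad t,x,z\in\R .
\end{equation}
\item[(b)] Let $w$ be any solution whose initial datum $w_0$ is not a.e.\ zero and satisfies
\begin{equation}\label{steep}
\limsup_{x\to\infty}x^{-1}\ln w_0(x)<-\gamma(\lambda_*).
\end{equation}
Then there is a function $s(t)=O(\ln^5t)$ such that, for all large $t$,
\[
\sup_{x\ge0}\big|w(t,x)-U^\xi(t-s(t),x)\big|\le t^{-1/21}.
\]
If $\liminf_{x\to-\infty}w_0(x)>0$, the supremum can be taken over $\R$.
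\end{enumerate}
\end{theorem}

Identity \eqref{cov} says that $U^\xi$ is a random travelling wave: seen from its front, it is a fixed function of the environment seen from there. Condition \eqref{steep} covers Heaviside and compactly supported data. In a constant environment, $\gamma(\lambda_*)=\sqrt{2\xi}$ is the classical threshold. The exponents $5$ and $1/21$ are not optimised.

Assumption \ref{A3} is needed in the papers above in order to tilt the Brownian motion, and tightness on the lattice holds without it \cite{CDa}. Our second result shows that for convergence to a wave it cannot be removed. Call $\xi$ a \emph{Bernoulli environment} if it is constant on the cells $[i,i+1)$, $i\in\mathbb Z$, with independent values, equal to $\es$ with probability $p\in(0,1)$ and to $\ei<\es$ otherwise.

\begin{theorem}\label{T2}
Let $\xi$ be a Bernoulli environment with $v_0<v_c$, and let Assumption \ref{A2} hold. Then, almost surely,
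\[
\limsup_{t\to\infty}\ \inf_{U}\ \sup_{x\ge0}|w^0(t,x)-U(0,x)|=1,
\]
where the infimum is over all entire solutions $U$ of \eqref{FKPP}.
\end{theorem}

\begin{remark}
Thus in Bernoulli environments \eqref{KPPthm} holds if $v_0>v_c$ and fails if $v_0<v_c$. We do not treat equality. Both phases occur. Indeed, $v_0-v_c$ has the sign of $\es\,\gamma'(\es+)-\gamma(\es)$. With $\kappa=\sqrt{2(\es-\ei)}$, formulas \eqref{ric} and \eqref{dk} below give $\gamma(\es)\le\kappa$ and $\gamma'(\es+)\ge1/\kappa$. Both become equalities as $p\to0$, while $\gamma(\es)\to0$ as $p\to1$. So $v_0>v_c$ if $\es<2\ei$ or if $p$ is close to $1$, and $v_0<v_c$ if $\es>2\ei$ and $p$ is small.
\end{remark}

The closest earlier work is \cite{Na}. It contains the existence of the critical wave, its monotonicity, the relation \eqref{cov}, and an attraction property for Heaviside data along a subsequence. By stationarity, its construction also gives convergence in probability of the Heaviside solution in bounded windows around the front. Such arguments ignore exceptional locations, and these are what distinguishes Theorem \ref{T1} from Theorem \ref{T2}. The main new statements here are Theorem \ref{T1}(b) and Theorem \ref{T2}.

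Stability of fronts in general heterogeneous media is known for ignition non-linearities \cite{MNRR}, and for supercritical KPP fronts under perturbations with the same tail \cite{Sh}. For existence and non-existence of fronts of bounded width, see \cite{NRRZ,Zl,NR,LXZZ}. Neither bounded width nor a prescribed tail is available in our situation.

\subsection{Strategy of the proof}

The linearised equation has the solution $e^{\lambda_*t}\phi_{\lambda_*}(x)$. We first show that the front of every steep solution lies within a polylogarithmic distance of the front of this linear wave.

The difference of two solutions solves a linear equation. After tilting, its Feynman--Kac formula describes a diffusion that is killed behind the linear front and moves freely ahead of it. Read at hitting times, this is a random walk above a random wall. That picture is due to Kriechbaum \cite{Kr} in the lattice model, following Mallein and Mi\l o\'s \cite{MM} for environments that are random in time.

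Our key step is a boundary Harnack principle, in the spirit of \cite{FGS}: the ratio of two positive solutions of the killed equation is almost constant near the wall. The wall is as rough as a Brownian path, and we know nothing about the killing in a strip around it. Three observations deal with this. The walk is far from the strip at most times. Between two such times, log-concavity allows us to replace the strip by a hard wall. Finally, a Gaussian walk above an arbitrary hard wall forgets its starting point at least as fast as a free one. It follows that two solutions of \eqref{FKPP} which agree at one point of the front almost agree everywhere.

If $v_0<v_c$, the front advances by igniting long intervals on which $\xi=\es$. A solution started far away ignites a record interval earlier, relative to its surroundings, than a solution started nearby. The Sturmian principle, which is the analytic tool of \cite{CDO}, transfers this from Heaviside solutions to all entire solutions.

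\subsubsection*{Organisation of the article}
Section \ref{S3} collects standard tools. Section \ref{S4} introduces the tilted diffusion and locates the front. The boundary Harnack principle is proved in Section \ref{S5}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S6} and \ref{S7}.

\subsubsection*{Notational conventions}
Positive constants $c,C$ may change from line to line. They may depend on $F$, on the realisation of $\xi$ and on the parameter $A$ below. In Sections \ref{S4}--\ref{S6}, $N$ is sufficiently large, $\Lambda=\ln N$, and $\eps_N$ stands for $N^{-1/20}\Lambda^C$, again with varying $C$.

\section{Preliminaries}\label{S3}

\subsection{Feynman--Kac formulas}

A solution $w$ of \eqref{FKPP} solves the linear equation
\begin{equation}\label{lin}
\partial_tW=\tfrac12\partial_x^2W+(\xi-V)W
\end{equation}
with $V=V_w:=\xi\,(1-F(w)/w)$. The difference of two solutions solves \eqref{lin} with
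\[
V=V_{w_1,w_2}:=\xi\Big(1-\frac{F(w_1)-F(w_2)}{w_1-w_2}\Big),
\]
where quotients $0/0$ are read as derivatives. By Assumption \ref{A2},
\begin{equation}\label{Vb}
0\le V_{w_i}\le V_{w_1,w_2}\le C\max(w_1,w_2),\qquad i=1,2 .
\end{equation}
A bounded solution of \eqref{lin} on a time interval $[t_0,t]$ satisfies, for stopping times $\sigma\le t-t_0$,
\begin{equation}\label{FK}
W(t,x)=E_x\Big[e^{\int_0^\sigma(\xi(X_s)-V(t-s,X_s))\D s}\,W(t-\sigma,X_\sigma)\Big].
\end{equation}
In particular, $w$ dominates the solution of the heat equation with the same initial datum.

\subsection{Hair-trigger effect and Sturmian principle}

\begin{lemma}\label{hair}
If $w(t_0,\cdot)\ge\eta>0$ on $[x-1,x+1]$, then $1-w(t_0+t,x)\le C\eta^{-C}e^{-ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By comparison we may take $\xi\equiv\ei$. For $L_0$ large and $\eta_0$ small, the function
\begin{equation}\label{bump}
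z\mapsto a\cos\big(\pi(z-x)/2L_0\big)\one_{\{|z-x|\le L_0\}}
\end{equation}
is a subsolution if $a=a(t)\le\eta_0$ and $a'\le ca$. So $w$ exceeds \eqref{bump} with $a=\eta_0$ after a time $C(1+|\ln\eta|)$. By the spreading theorem \cite{AW}, after a further bounded time $w\ge1/2$ in a linearly growing cone around $x$. There $F(w)\ge c(1-w)$, and the Feynman--Kac formula for $1-w$ gives exponential decay.
\end{proof}

\begin{lemma}[{\cite[Proposition 7.1]{Na}, see also \cite[Lemma 3.4]{CDO}}]\label{sturm}
Let $W$ be a bounded solution of \eqref{lin} with $V$ bounded. Suppose that $W(0,\cdot)\not\equiv0$ is piecewise continuous, non-positive to the left of some point and non-negative to its right. Then for each $t>0$ there is $z\in[-\infty,\infty]$ such that $W(t,\cdot)<0$ on $(-\infty,z)$ and $W(t,\cdot)>0$ on $(z,\infty)$.
\end{lemma}

\section{Tilting and the position of the front}\label{S4}

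We use the change of measure of \cite{CD,DS} in the form given in \cite[Section 4]{CDO}. The function $\phi_\lambda$ is $C^1$ and solves $\frac12\phi''+(\xi-\lambda)\phi=0$ almost everywhere. Hence $k_\lambda=-\phi_\lambda'/\phi_\lambda$ satisfies
\begin{equation}\label{ric}
k_\lambda'=k_\lambda^2+2(\xi-\lambda),\qquad \sqrt{2(\lambda-\es)}\le k_\lambda\le\sqrt{2(\lambda-\ei)},
\end{equation}
where the bounds follow from \eqref{phi}. Differentiating in $\lambda$ and solving the resulting linear equation gives
\begin{equation}\label{dk}
\partial_\lambda k_\lambda(x)=2\int_x^\infty\big(\phi_\lambda(z)/\phi_\lambda(x)\big)^2\D z .
\end{equation}
Let $\hP_x^\lambda$ be the law of the solution of $\mathrm dX=\mathrm d\mathcal B-k_\lambda(X)\D s$ with $X_0=x$, where $\mathcal B$ is a Brownian motion. By Girsanov's theorem, its density with respect to $P_x$ up to time $s$ is $e^{\int_0^s(\xi(X_r)-\lambda)\D r}\phi_\lambda(X_s)/\phi_\lambda(x)$.

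Until the end of Section \ref{S6} we take $\lambda=\lambda_*$ and drop it from the notation. Define
\begin{equation}\label{taum}
\tau(x)=\frac1\lambda\int_0^xk,\qquad m(x)=\int_0^x\partial_\lambda k,\qquad g=\tau-m .
\end{equation}
Both $\tau'$ and $m'$ lie in $[c,C]$. The linear wave is $e^{\lambda(t-\tau(x))}$, and its front is at $\chi(t)$, where $\chi=\tau^{-1}$. By the ergodic theorem, $\tau(x)/x\to1/v_0$ as $|x|\to\infty$.

Given a starting point $(t,x)$, the \emph{lead} of the backward path over the linear front is
\[
Y_s=\tau(X_s)-(t-s).
\]
Formula \eqref{FK} becomes
\begin{equation}\label{tFK}
W(t,x)e^{\lambda Y_0}=\hE_x\Big[e^{-\int_0^\sigma V(t-s,X_s)\D s}\,W(t-\sigma,X_\sigma)e^{\lambda Y_\sigma}\Big].
\end{equation}
Since $\frac12m''-km'=-1$, the process
\begin{equation}\label{M}
M_s=m(X_s)-m(x)+s=\int_0^sm'(X_r)\D\mathcal B_r
\end{equation}
is a $\hP_x$-martingale, and $Y_s-Y_0=M_s+g(X_s)-g(x)$.

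The next lemma is the only place where mixing is used. Everything after it in Sections \ref{S4}--\ref{S6} is deterministic in $\xi$.

\begin{lemma}
Almost surely there is $C<\infty$ such that
\begin{equation}\label{H}
|g(x)-g(y)|\le C\sqrt{|x-y|}\,\ln(2+|x|+|y|),\qquad x,y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The variables $\Delta_i=g(i+1)-g(i)$ are bounded and $\mathcal F_{[i,\infty)}$-measurable. They are centred by \eqref{lstar}. If two environments agree on $(-\infty,j]$, then $(k-\tilde k)'=(k+\tilde k)(k-\tilde k)$ there. By \eqref{ric} and \eqref{dk}, their values of $\Delta_i$ for $i<j$ therefore differ by at most $Ce^{-c(j-i)}$. With $\mathcal G_j=\mathcal F_{(-\infty,j]}$ we obtain, with non-random constants,
\[
|\E[\Delta_i\mid\mathcal G_j]|\le C\psi(i-j)\quad(i>j),\qquad
|\E[\Delta_i\mid\mathcal G_j]-\Delta_i|\le Ce^{-c(j-i)}\quad(i<j).
\]
So the martingale $\E[g(n)\mid\mathcal G_j]$, $0\le j\le n$, has bounded increments, starts within $C$ of $0$, and ends within $C$ of $g(n)$. Azuma's inequality gives $\PP(|g(n)|>u)\le Ce^{-cu^2/n}$. Stationarity and the Borel--Cantelli lemma yield \eqref{H} for integers, and $g$ is Lipschitz.
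\end{proof}

\begin{lemma}\label{LLT}
Let $d$ be a large integer. Under $\hP_x$, the time $H_{x-d}$ has mean $m(x)-m(x-d)$ and variance in $[cd,Cd]$. Its standardised density $f$ is bounded by $C$, and
\[
f(u)=\frac{e^{-u^2/2}}{\sqrt{2\pi}}\Big(1+O\Big(\frac{1+|u|^3}{\sqrt d}\Big)\Big),\qquad|u|\le d^{1/7},
\]
uniformly in $x$.
\end{lemma}

\begin{proof}
The mean follows from \eqref{M}. Uniformly for $\theta$ near $0$, under $\hP_x^{\lambda-\theta}$ the time $H_{x-d}$ is a sum of $d$ independent crossing times of unit intervals. Each has a density bounded by $Ce^{-cs}$, because $\xi-\lambda+\theta\le-c$. So their variances lie in $[c,C]$, and their characteristic functions are uniformly square integrable and bounded by $\exp(-c\min(\omega^2,1))$ at frequency $\omega$. The classical local limit theorem \cite[Chapter VII]{Pe} applies: the standardised density of the sum is uniformly within $Cd^{-1/2}$ of the Gaussian density.

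We now use Cram\'er's transformation. Let $\Psi(\theta)=\ln\hE_x[e^{\theta H_{x-d}}]$, so that $\Psi''\in[cd,Cd]$ and $|\Psi'''|\le Cd$ near $0$. For $s=\Psi'(0)+u\Psi''(0)^{1/2}$, choose $\theta=O(|u|/\sqrt d)$ with $\Psi'(\theta)=s$. The density of $H_{x-d}$ at $s$ is $e^{\Psi(\theta)-\theta s}$ times its density under $\hP_x^{\lambda-\theta}$. The latter equals $(2\pi\Psi''(\theta))^{-1/2}(1+O(d^{-1/2}))$. Finally $\Psi(\theta)-\theta s=-u^2/2+O(|u|^3/\sqrt d)$.
\end{proof}

The next estimate says that it is cheap to stay ahead of the linear front and then return to it.

\begin{lemma}\label{ballot}
Let $\Lambda^2\le\ell\le\Lambda^6$, $|t|\le20N$, $2\le T\le20N$ and $|\tau(x)-t|\le\ell$. Then
\[
\hP_x\big(Y_s\ge\ell\text{ for all }s\in[1,T],\ Y_T\le C\ell\big)\ge e^{-C\ell^2}.
\]
\end{lemma}

\begin{proof}
Put $\overline M(s)=m(\chi(t-s))-m(x)+s=t-m(x)-g(\chi(t-s))$. Then $Y_s$ and $M_s-\overline M(s)$ have the same sign, and their ratio lies in $[c,C]$. Also $|\overline M(0)|\le C\ell$, and $|\overline M(s)-\overline M(s')|\le C\Lambda\sqrt{|s-s'|}$ by \eqref{H}. So $\overline M$ is within $C\Lambda\rho(s)$ of its chord over $[0,T]$, where $\rho(s)=\sqrt{1+\min(s,T-s)}$.

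On $[1,T]$, let $\beta$ be this chord plus $C_1(\Lambda\rho(s)+\ell)$, with $C_1$ large. Extend $\beta$ linearly to $[0,1]$ with $\beta(0)=0$. Then $\int_0^T\beta'^2\le C(\ell^2+\Lambda^3)\le C\ell^2$. The event in the lemma contains
\[
\mathcal A=\{|M_s-\beta(s)|\le\Lambda\rho(s)\text{ for all }s\le T\}.
\]
Let $Q$ be the Girsanov transform of $\hP_x$ under which $M$ has drift $\beta'-(M-\beta)/(T+1-s)$. Under $Q$, for a Brownian motion $\widetilde{\mathcal B}$,
\[
M_s-\beta(s)=(T+1-s)\int_0^s\frac{m'(X_r)}{T+1-r}\D\widetilde{\mathcal B}_r .
\]
This is sub-Gaussian with variance parameter $C\rho(s)^2$. The exponential martingale inequality on unit time intervals gives $Q(\mathcal A^c)\le CNe^{-c\Lambda^2}\le1/2$. The relative entropy $\mathcal H$ of $Q$ with respect to $\hP_x$ is at most $C\int_0^T(\beta'^2+(T+1-s)^{-1})\D s\le C\ell^2$. The entropy inequality $\hP_x(\mathcal A)\ge\exp(-(\mathcal H+\ln2)/Q(\mathcal A))$ completes the proof.
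\end{proof}

For $y\in\R$ and $A\ge1$, let $\mathcal S(y,A)$ be the set of solutions that start \emph{at time $\tau(y)$} from a datum $w_0$ with
\[
w_0(x)\le Ae^{-\lambda(\tau(x)-\tau(y))}\quad(x\in\R),\qquad\int_{y-A}^{y+A}w_0\ge1/A .
\]
The solution $w^y(\cdot-\tau(y),\cdot)$ lies in $\mathcal S(y,1)$. Every solution in Theorem \ref{T1}(b) lies in $\mathcal S(0,A)$ for some $A$. The following bound is a crude version of the logarithmic estimates of \cite{CD,DS}, with the uniformity that we need.

\begin{proposition}\label{apriori}
Let $w\in\mathcal S(y,A)$ with $|\tau(y)|\le8N$. Then $w(t,x)\le Ae^{\lambda(t-\tau(x))}$ everywhere, and
\begin{equation}\label{behind}
w(t,x)\ge1-N^{-2}\qquad\text{if }x\ge y,\ \tau(x)\le8N\text{ and }t\ge\tau(x)+\Lambda^5 .
\end{equation}
If $w_0=\one_{(-\infty,y]}$, the same lower bound holds for $x\le y$ and $t\ge\tau(y)+\Lambda^5$.
\end{proposition}

\begin{proof}
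The upper bound follows by comparison with the linear wave. For \eqref{behind}, let $t=\tau(x)+3$ and $|x'-x|\le1$. Apply \eqref{tFK} at $(t,x')$ with $\sigma=T=t-\tau(y)-1$, and restrict to the event of Lemma \ref{ballot} with $\ell=\Lambda^2$. On this event $\int_0^TV_w\le C$, by \eqref{Vb} and the upper bound. Moreover $|X_T-y|\le C\Lambda^2$, so $w(\tau(y)+1,X_T)\ge e^{-C\Lambda^4}$ by comparison with the heat equation. Hence $w(t,\cdot)\ge e^{-C\Lambda^4}$ on $[x-1,x+1]$, and Lemma \ref{hair} gives \eqref{behind}. For Heaviside data, $w(\tau(y)+1,\cdot)\ge c$ on $(-\infty,y+1]$, and we use Lemma \ref{hair} again.
\end{proof}

\section{A boundary Harnack principle}\label{S5}

In this section and the next, $\ell=\Lambda^6$ and $B=\Lambda^{13}$. For $|t_*|\le2N$ put
\[
t_0=t_*-N/2,\qquad\mathcal R=\{(t,x):|t-t_*|\le\sqrt N,\ |\tau(x)-t|\le\ell\}.
\]

\begin{proposition}\label{BHP}
Let $V\ge0$ be bounded and measurable on $[t_0,t_*+\sqrt N]\times\R$, with
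\begin{equation}\label{Vwall}
V(t,x)\le N^{-2}\ \text{ if }\tau(x)-t\ge\ell,\qquad V(t,x)\ge\ei/2\ \text{ if }t_0\le\tau(x)\le t-\ell .
\end{equation}
For measurable $f_1,f_2:\R\to[0,e^B]$ let
\begin{equation}\label{hi}
h_i(t,x)=\hE_x\Big[e^{-\int_0^{t-t_0}V(t-s,X_s)\D s}f_i(X_{t-t_0})\Big].
\end{equation}
If $h_1,h_2\ge e^{-B}$ on $\mathcal R$, then
\[
\frac{h_1(a)}{h_2(a)}\le(1+\eps_N)\frac{h_1(a')}{h_2(a')}\qquad\text{for all }a,a'\in\mathcal R .
\]
\end{proposition}

We begin with a lemma on Gaussian walks. Let $(\eta_j)_{0\le j\le J}$, $2\le J\le N$, have independent Gaussian increments with variances in $[c,C]$ and with means satisfying $|E[\eta_j-\eta_i]|\le C\Lambda\sqrt{|j-i|}$. Let $q(y,z)$ be the transition density from time $0$ to time $J$, and put
\[
\pi_\theta(y,z)=P(\eta_j\ge\theta\text{ for }0<j<J\mid\eta_0=y,\ \eta_J=z),\qquad K=q\,\pi_0 .
\]

\begin{lemma}\label{gauss}
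\begin{enumerate}
\item[(a)] For $y\ge y'$ and $z\ge z'$,
\[
1\le\frac{K(y,z)K(y',z')}{K(y,z')K(y',z)}\le e^{C(y-y')(z-z')/J}.
\]
\item[(b)] If $y,z\ge u\ge2b>0$, then $\pi_{-b}(y,z)\le e^{C\Lambda^3b/u}\,\pi_b(y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the variance of $\eta_J-\eta_0$, and let $\vartheta_j\Sigma$ be that of $\eta_j-\eta_0$. The bridge from $y$ to $z$ can be written as
\begin{equation}\label{bridge}
\eta_j=(1-\vartheta_j)y+\vartheta_jz+e_j+Z_j .
\end{equation}
Here $Z$ is a centred Gaussian bridge, and $e_j$ is deterministic with $|e_j|\le C\Lambda\rho_j$, where $\rho_j=\sqrt{\min(j,J-j)}$. Neither depends on $y$ or $z$.

(a) The lower bound says that $K$ is totally positive of order two. This holds for Gaussian kernels, and it is preserved under composition and under multiplication by functions of one variable.

For the upper bound, \eqref{bridge} shows that $\pi_0(y,z')/\pi_0(y,z)$ is the probability of the increasing event $\{\eta_j\ge\vartheta_j(z-z'),\ 0<j<J\}$ for the bridge from $y$ to $z$ conditioned to be non-negative. The densities $f_y$ of these conditioned bridges satisfy
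\[
f_y(\eta\vee\eta')f_{y'}(\eta\wedge\eta')\ge f_y(\eta)f_{y'}(\eta'),\qquad y\ge y' .
\]
By the Holley--Preston inequality \cite{KR}, they are stochastically increasing in $y$. Thus the cross-ratio of $\pi_0$ is at most $1$. The cross-ratio of $q$ equals $e^{(y-y')(z-z')/\Sigma}$.

(b) By \eqref{bridge}, $\pi_u(y,z)\ge P(Z_j\ge C\Lambda\rho_j\text{ for all }j)$. The bridge $Z$ stays above $-\Lambda\rho_j$ with probability at least $1/2$, and the shift $(C+1)\Lambda\rho_j$ has squared Cameron--Martin norm at most $C\Lambda^3$. So $\pi_u\ge e^{-C\Lambda^3}$ by the entropy inequality. By Pr\'ekopa's theorem \cite{Pr}, $\theta\mapsto\ln\pi_\theta$ is concave. Hence
\[
\frac{\ln\pi_b-\ln\pi_{-b}}{2b}\ge\frac{\ln\pi_u-\ln\pi_b}{u-b}\ge-\frac{C\Lambda^3}{u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{BHP}]
We use the scales
\[
d=\lceil N^{7/10}\rceil,\qquad r=\lceil N^{1/5}\rceil,\qquad u=N^{1/20},\qquad b=B^2 .
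\]

\emph{Step 1: a skeleton.} Let $x_j=\chi(t_*-2\sqrt N)-jd$. Let $n$ be the largest index with $\tau(x_n)\ge t_*-N/4$, so that $n$ is of order $N^{3/10}$. For a path started from $a=(t,x)\in\mathcal R$, put
\[
\sigma_j=H_{x_j},\qquad\eta_j=Y_{\sigma_j}/\sqrt d,\qquad0\le j\le n .
\]
The increments of $\eta$ are independent, and their laws do not depend on $a$. By Lemma \ref{LLT} their variances lie in $[c,C]$. Also $\hE[\eta_j-\eta_i]=(g(x_j)-g(x_i))/\sqrt d$, which is at most $C\Lambda\sqrt{|j-i|}$ in absolute value by \eqref{H}.

The event
\[
\Omega_0=\{|M_s-M_{s'}|\le B\sqrt{1+|s-s'|}\text{ for all }s,s'\le N\}
\]
has probability at least $1-e^{-cB^2}$. On $\Omega_0$, \eqref{M} and \eqref{H} give
\[
\sigma_n\le N/3<t-t_0,\qquad cd\le\sigma_{j+1}-\sigma_j\le Cd,\qquad|Y_s-Y_{s'}|\le2B\sqrt{1+|s-s'|}\quad(s,s'\le N).
\]
In particular $|\eta_j|\le b\sqrt j$ for $j\ge1$, and $Y$ moves by at most $CB\sqrt d$ during one step. By \eqref{Vwall}, on $\Omega_0$ and for $j<n$,
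\begin{equation}\label{step}
\int_{\sigma_j}^{\sigma_{j+1}}V(t-s,X_s)\D s\quad
\begin{cases}\le CdN^{-2}&\text{if }\eta_j\ge b,\\ \ge cd&\text{if }\eta_j\le-b.\end{cases}
\end{equation}

\emph{Step 2: two times at which the path is far from the wall.} Let $\mu_{a,i}$ be the probability measure whose density with respect to $\hP_x$ is the integrand in \eqref{hi} divided by $h_i(a)$. This density is at most $e^{2B}$. So $\mu_{a,i}(\Omega_0^c)\le e^{-B}$. By \eqref{step}, the $\mu_{a,i}$-probability that $\Omega_0$ occurs and $\eta_j\le-b$ for some $j<n$ is also at most $e^{-B}$.

Take a block of $r$ consecutive indices, and let $\nu$ be the number of $j$ in it with $|\eta_j|\le u$. By Lemma \ref{LLT}, the density of $\eta_{j+l}-\eta_j$ is at most $C/\sqrt l$. Hence, from any position, the expected number of further such indices in the block is at most $Cu\sqrt r$. Markov's inequality and the strong Markov property, applied $\lceil5B\rceil$ times, give
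\[
\hP_x(\nu>CBu\sqrt r)\le e^{-3B}.
\]
Therefore the $\mu_{a,i}$-expectation of $\nu/r$ is at most $CBu/\sqrt r+e^{-B}\le\eps_N$.

Sum this bound over the four measures belonging to $a,a'$ and $i=1,2$. We find deterministic indices $j_1\in[1,r]$ and $j_2\in[n-r,n-1]$ such that, under each of the four measures, with probability at least $1-\eps_N$,
\begin{equation}\label{good}
\eta_{j_1}\in I_1:=[u,b\sqrt r]\qquad\text{and}\qquad\eta_{j_2}\in I_2:=[u,b\sqrt n].
\end{equation}
If $\eta_{j_2}\in I_2$, then $t-\sigma_{j_2}=\tau(x_{j_2})-\sqrt d\,\eta_{j_2}\ge t_0$. So the strong Markov property at $\sigma_{j_1}$ and $\sigma_{j_2}$ yields
\begin{equation}\label{split}
h_i(a)(1+O(\eps_N))=\int_{I_1}\alpha_a(\mathrm dy)\,\mathcal K\varphi_i(y),
\end{equation}
and likewise for $a'$. Here $\alpha_a$ is a sub-probability measure that does not depend on $i$, and
\[
\varphi_i(z)=h_i(\tau(x_{j_2})-\sqrt d\,z,\,x_{j_2})\one_{I_2}(z)\le e^B,\qquad
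\mathcal K\varphi(y)=\hE\Big[e^{-\int_{\sigma_{j_1}}^{\sigma_{j_2}}V}\varphi(\eta_{j_2})\,\Big|\,\eta_{j_1}=y\Big].
\]
Neither $\varphi_i$ nor $\mathcal K$ depends on the starting point.

\emph{Step 3: replacing the killing by a hard wall.} Let $y\in I_1$. We apply \eqref{step} to the path restarted at $\sigma_{j_1}$. Up to additive errors $e^{-cB^2}$, it shows that $\mathcal K\varphi_i(y)$ lies between $(1-C/N)\mathcal E_b$ and $\mathcal E_{-b}$, where
\[
\mathcal E_\theta=\hE\big[\varphi_i(\eta_{j_2});\ \eta_j\ge\theta\text{ for }j_1<j<j_2\,\big|\,\eta_{j_1}=y\big].
\]
Compare $\eta$ with the Gaussian walk whose increments have the same means and variances. For both walks, all centred increments lie in $[-b,b]$ with probability at least $1-e^{-cB^2}$. On this set, by Lemma \ref{LLT}, the ratio of their joint densities is $1+O(nb^3/\sqrt d)=1+O(\eps_N)$. With $J=j_2-j_1$ in Lemma \ref{gauss}, this gives
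\[
\mathcal E_\theta=(1+O(\eps_N))\int_{I_2}q(y,z)\pi_\theta(y,z)\varphi_i(z)\D z+O(e^{-cB^2}).
\]
By Lemma \ref{gauss}(b), $\pi_{\pm b}=(1+O(\eps_N))\pi_0$ on $I_1\times I_2$. Since $h_i(a)\ge e^{-B}$, the additive errors can be absorbed, and \eqref{split} becomes
\[
h_i(a)=(1+O(\eps_N))\int_{I_1}\alpha_a(\mathrm dy)\int_{I_2}K(y,z)\varphi_i(z)\D z .
\]

\emph{Step 4: factorisation.} On $I_1\times I_2$ we have $(y-u)(z-u)/J\le Cb^2\sqrt{r/n}\le\eps_N$. By Lemma \ref{gauss}(a),
\[
K(y,z)=(1+O(\eps_N))\,K(y,u)K(u,z)/K(u,u).
\]
Thus, up to a factor $1+O(\eps_N)$, $h_i(a)$ is the product of a number depending only on $a$ and a number depending only on $i$. The same holds for $a'$, with the same second factor. This proves the proposition.
\end{proof}

\section{Proof of the convergence to the travelling wave}\label{S6}

The boundary Harnack principle implies that solutions forget their initial data.

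\begin{proposition}\label{merge}
Let $t_*=\tau(x_*)$ with $|t_*|\le2N$. For $i=1,2$, let $w_i\in\mathcal S(y_i,A)$ with $-8N\le\tau(y_i)\le t_*-N$, and let $T_i$ be the first time at which $w_i(\cdot,x_*)=1/2$. Then $|T_i-t_*|\le\Lambda^5$ and
\[
|w_1(T_1+t,x)-w_2(T_2+t,x)|\le\eps_N\qquad\text{for }|t|\le\sqrt N,\ x\ge\max(y_1,y_2).
\]
If both initial data are of the form $\one_{(-\infty,y_i]}$, this holds for all $x\in\R$.
\end{proposition}

\begin{proof}
The bound on $T_i$ follows from Proposition \ref{apriori}. Put $\hat w_i(t,x)=w_i(t+T_i-t_*,x)$. For $t\in[t_0-1,t_*+\sqrt N]$, the same proposition gives
\begin{equation}\label{two}
\hat w_i(t,x)\le Ae^{\lambda(t-\tau(x)+\Lambda^5)},\qquad
\hat w_i(t,x)\ge1-N^{-2}\ \text{ if }x\ge y_i\text{ and }\tau(x)\le t-2\Lambda^5 .
\end{equation}
For Heaviside data the restriction $x\ge y_i$ can be dropped. This proves the claim outside $\mathcal R$.

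Let $V=V_{\hat w_1,\hat w_2}$. By \eqref{Vb} and \eqref{two}, it satisfies \eqref{Vwall}. Define $h_i$ by \eqref{hi} with
\[
f_i(x)=\hat w_i(t_0,x)e^{\lambda(\tau(x)-t_0)}\le e^B .
\]
Apply \eqref{tFK} to $\hat w_1-\hat w_2$ and to $\hat w_1$, and use $V\ge V_{\hat w_1}$. We obtain
\begin{equation}\label{hw}
h_1-h_2=(\hat w_1-\hat w_2)e^{\lambda(\tau(x)-t)},\qquad h_1\le\hat w_1e^{\lambda(\tau(x)-t)}.
\end{equation}

Next we bound $h_i$ from below. By \eqref{two} at time $t_0-1$ and comparison with the heat equation, $f_i(x)\ge e^{-C\ell^2}$ whenever $\ell\le\tau(x)-t_0\le C\ell$. Lemma \ref{ballot} with $T=t-t_0$ then gives $h_i\ge e^{-C\ell^2}\ge e^{-B}$ on $\mathcal R$.

So Proposition \ref{BHP} applies. At $(t_*,x_*)$ we have $\hat w_1=\hat w_2$, and hence $h_1=h_2$. Therefore $|h_1-h_2|\le\eps_Nh_1$ on $\mathcal R$. By \eqref{hw}, $|\hat w_1-\hat w_2|\le\eps_N\hat w_1$ on $\mathcal R$.
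\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Construction of the wave.} Fix $z\in\R$, and let $N$ be large with $|\tau(z)|\le2N$. Proposition \ref{merge} with $x_*=z$ applies to any two Heaviside solutions whose starting points satisfy $\tau(y)\in[-8N,-4N]$. Use it at the scales $N,2N,4N,\dots$ and sum the errors. This shows that
\[
U_z(t,x)=\lim_{y\to-\infty}w^y(T^y(z)+t,x)
\]
exists, and that
\begin{equation}\label{chain}
|U_z(t,x)-w^y(T^y(z)+t,x)|\le\eps_N\qquad\text{for }|t|\le\sqrt N,\ x\in\R,\ \tau(y)\in[-8N,-4N].
\end{equation}
As a locally uniform limit of solutions, $U:=U_0$ is an entire solution.

\emph{Proof of (a).} By \eqref{chain} and \eqref{two}, for $|t|\le\sqrt N$,
\begin{equation}\label{Ub}
U(t,x)\le\eps_N\ \text{ if }\tau(x)\ge t+2\Lambda^5,\qquad U(t,x)\ge1-\eps_N\ \text{ if }\tau(x)\le t-2\Lambda^5 .
\end{equation}
This gives the limits as $x\to\pm\infty$. Taking $N=t^2$, it also shows that $U(t,x)$ tends to $0$ as $t\to-\infty$ and to $1$ as $t\to+\infty$.

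Consider the solution started from the subsolution \eqref{bump}, centred at $y$ and with $a=\eta_0$. It is non-decreasing in time and lies in $\mathcal S(y,A)$ with $A$ independent of $y$. By Proposition \ref{merge}, after normalisation at the origin it converges to $U$ as $y\to-\infty$. So $U$ is non-decreasing in $t$, and it is strictly increasing by the strong maximum principle. Thus $T(z)$ is well defined, and \eqref{Ub} with $N=4\tau(z)^2$ gives
\begin{equation}\label{Tz}
T(z)=\tau(z)+O(\ln^5|z|),\qquad|z|\to\infty .
\end{equation}
In particular $T(z)/z\to1/v_0$.

Now fix $z$ and let $\tau(y)=-4N\to-\infty$. Then $T^y(z)-T^y(0)=\tau(z)+O(\Lambda^5)$ lies in the time window of \eqref{chain}. Hence $U(T^y(z)-T^y(0),z)\to1/2$, and so $T^y(z)-T^y(0)\to T(z)$. It follows that
\begin{equation}\label{Uz}
U_z(t,x)=U(t+T(z),x).
\end{equation}
By definition, $U_z(t,x+z)=U^{\xi(z+\cdot)}(t,x)$. This proves \eqref{cov}.

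\emph{Proof of (b).} We have $w\in\mathcal S(0,A)$ for some $A$. For large $t$, put $N=t$ and $z=\chi(t)$. Let $T_1$ be the first time at which $w(\cdot,z)=1/2$, so that $|T_1-t|\le\Lambda^5$. Apply Proposition \ref{merge} to $w$ and the Heaviside solution with $\tau(y)=-4N$. Together with \eqref{chain} and \eqref{Uz}, this gives
\[
\sup_{x\ge0}|w(t,x)-U(t-T_1+T(z),x)|\le\eps_N\le t^{-1/21}.
\]
By \eqref{Tz}, $s(t):=T_1-T(z)=O(\ln^5t)$.

Finally, on $x\le0$ we have $U(t-s(t),x)\ge1-\eps_N$ by \eqref{Ub} at scale $4t^2$. If $\liminf_{x\to-\infty}w_0(x)>0$, then $w(1,\cdot)\ge c$ on $(-\infty,1]$. Lemma \ref{hair} then gives $w(t,x)\ge1-Ce^{-ct}$ for $x\le0$.
\end{proof}

\section{Failure of convergence outside the ballistic phase}\label{S7}

In this section $\xi$ is a Bernoulli environment with $v_0<v_c$, and the symbols $\ell,A,\theta$ are used with new meanings. Cells are \emph{high} or \emph{low} according to the value of $\xi$. A \emph{run} is a maximal interval of high cells. Let $R(z)$ be the length of the run containing $z$, with $R(z)=0$ on low cells. Let $n(x,z)$ be the number of low cells contained in $[x,z]$.

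The paths that matter travel at speed $v_c$ and wait in a long run. This strategy is familiar from Brownian motion among obstacles \cite{Sz}. The relation between long runs and the edge of the spectrum is also classical, see \cite{BW}.

\subsection{Estimates on the environment}

Define $\phi,k,\tau,m$ and $\hP_x$ as in Section \ref{S4}, but with $\lambda=\es$. By \eqref{phi}, $\phi(z)/\phi(x)\le e^{-cn(x,z)}$ for $x\le z$. So $m'$, given by \eqref{dk}, has all moments. By monotone convergence, $\E[\tau(1)]=1/v_0$ and $\E[m(1)]=1/v_c$.

By \eqref{ric} and \eqref{dk}, resampling the cells beyond $x+r$ changes $k(x)$ and $m'(x)$ by $O(e^{-cr})$ in every $L^q(\PP)$. Burkholder's inequality for the martingale that reveals one cell at a time shows that the centred variables $\tau(x)$ and $m(x)$ have $L^q$-norm $O(\sqrt{|x|})$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{LLN}
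\tau(x)=x/v_0+O(|x|^{2/3}),\qquad m(x)=x/v_c+O(|x|^{2/3}),\qquad m'(x)=O(|x|^{1/100})
\end{equation}
as $|x|\to\infty$.

\begin{lemma}\label{spec}
There is a non-random constant $C_0$ with the following property. Put $\delta_j=\pi^2/(2(j+C_0)^2)$. Let $\tilde\xi$ be a configuration with finitely many high cells and no run longer than $j$, and let $0\le\delta\le\delta_j$. Then the solution $\psi$ of $\frac12\psi''+(\tilde\xi-\es+\delta)\psi=0$ that decays at $+\infty$ can be taken positive on $\R$, and
\[
\psi(z)/\psi(x)\le C(1+R(z))e^{-cn(x,z)},\qquad x\le z .
\]
Here $R$ and $n$ refer to $\tilde\xi$, and $c,C$ depend only on $\es-\ei$.
\end{lemma}

\begin{proof}
Take $C_0$ so large that $\delta\le(\es-\ei)/2$. We follow $\psi$ and $\kappa=-\psi'/\psi$ from right to left. By the Riccati equation, $\kappa\le\sqrt{2(\es-\ei)}$ as long as $\psi>0$.

On a low cell, $\psi$ is a combination of hyperbolic functions. So there is $\eps>0$ such that, if $\kappa\ge-\eps$ at the right end of the cell, then at its left end $\kappa\ge\eps$ and $\psi$ has grown by a factor at least $1+\eps$. Inside the cell, $\psi$ is comparable to its value at the right end. We also choose $\eps\le\sqrt{\es-\ei}$, so that $\kappa\ge\eps$ to the right of all high cells.

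Now enter a run of length $i\le j$ with $\kappa\ge\eps$. At distance $r$ from its right end, $\psi$ has been multiplied by $\sin(ar+\alpha)/\sin\alpha$. Here $a=\sqrt{2\delta}$ and $\cot\alpha=\kappa/a$, so $0<\alpha\le a/\eps$. (The case $\delta=0$ follows by taking a limit.) If $C_0\ge2/\eps$, then
\[
ai+\alpha\le\pi-a/\eps\le\pi-\alpha .
\]
So the multiplier is at least $1$ throughout the run, and it is at most $C(1+i)$ by concavity. At the left end, $\kappa\ge-a\cot(a/\eps)\ge-\eps$. The lemma follows by induction over runs and low cells.
\end{proof}

Let $\ell$ be a large integer and $L=\lceil p^{-\ell}\rceil$. Put
\[
\theta_j=\frac{\es/v_0-\delta_j/v_c}{\es-\delta_j}=\frac1{v_0}+\frac{\delta_j}{\es-\delta_j}\Big(\frac1{v_0}-\frac1{v_c}\Big).
\]
Since $v_0<v_c$, for $\ell/3\le j\le j'\le2\ell$ we have
\begin{equation}\label{theta}
c(j'-j)\ell^{-3}\le\theta_j-\theta_{j'}\le C(j'-j)\ell^{-3}.
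\end{equation}

\subsection{Ignition times of long runs}

The next two lemmas hold almost surely for all large $\ell$, and for $y\in\{0,-L\}$.

\begin{lemma}\label{up}
Let $z$ be an integer, $y<x\le\min(z,L)$ and $\ell\le j\le2\ell$. If $[y,z]$ does not contain $j+1$ consecutive high cells, then for all $t\ge0$,
\[
E_x\Big[e^{\int_0^{H_y}\xi(X_s)\D s};\ H_y\le t\wedge H_z\Big]\le\exp\big\{(\es-\delta_j)(t-(x-y)\theta_j)+CL\ell^{-4}\big\}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\xi$ equal $\xi$ on $[y,z)$ and $\ei$ elsewhere. Let $\psi_\delta$ be as in Lemma \ref{spec}, and put $\kappa_\delta=-\psi_\delta'/\psi_\delta$. By optional stopping, the left-hand side is at most $e^{(\es-\delta_j)t}\psi_{\delta_j}(x)/\psi_{\delta_j}(y)$.

Put $\mu_\delta=-\partial_\delta\kappa_\delta$. Differentiating the Riccati equation twice gives
\[
\mu_\delta(x)=2\int_x^\infty\Big(\frac{\psi_\delta(r)}{\psi_\delta(x)}\Big)^2\D r,\qquad
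\partial_\delta\mu_\delta(x)=2\int_x^\infty\mu_\delta(r)^2\Big(\frac{\psi_\delta(r)}{\psi_\delta(x)}\Big)^2\D r .
\]
Passing from $\xi$ to $\tilde\xi$ lowers $R$ and raises $n$. So by Lemma \ref{spec}, $\mu_\delta\le C\Gamma_1$ and $\partial_\delta\mu_\delta\le C\Gamma_2$, where, in terms of $\xi$,
\[
\Gamma_1(x)=\int_x^\infty(1+R(r))^2e^{-2cn(x,r)}\D r,\qquad
\Gamma_2(x)=\int_x^\infty\Gamma_1(r)^2(1+R(r))^2e^{-2cn(x,r)}\D r .
\]
The process $\Gamma_2$ is integrable and stationary under integer shifts, so $\int_{-L}^L\Gamma_2\le CL$ by the ergodic theorem.

Since $\tilde\xi\le\xi$, we have $\kappa_0\ge k$, and hence $\mu_0\le m'$. Taylor's formula gives $\kappa_\delta\ge k-\delta m'-C\delta^2\Gamma_2$. Integrate over $[y,x]$, and use \eqref{LLN} and $\delta_j^2\le C\ell^{-4}$.
\end{proof}

\begin{lemma}\label{low}
Let $x\in[\ell,L]$ be the midpoint of $j$ consecutive high cells, where $\ell/2\le j\le2\ell$. Then $w^y(t,x)\ge1-1/L$ for all $t\ge(x-y)\theta_{j-C_0}+L^{3/4}$.
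\end{lemma}

\begin{proof}
Let $\underline w\le w^y$ be the solution with initial datum $\eta\one_{(-\infty,y]}$, where $\eta=\exp(-L^{7/10})$. Then
\[
\underline w(s,z)\le\eta e^{\es(s-\tau(z)+\tau(y))},\qquad\underline w(s,y)\ge\eta/2 .
\]
Put $t_1=(x-y)/v_c+C_2L^{2/3}$ with $C_2$ large, and let $|x_1-x|\le j/2$. By \eqref{M}, \eqref{LLN} and Doob's inequality, with $\hP_{x_1}$-probability at least $1/2$,
\[
X_s=x_1-v_cs+O(L^{2/3})\qquad\text{for all }s\le t_1 .
\]
On this event, $H_y\le t_1$ and $H_y=(x-y)/v_c+O(L^{2/3})$. Because $v_c>v_0$, we also have $\underline w(t_1-s,X_s)\le\eta e^{CL^{2/3}}$ for $s\le H_y$, so that $\int_0^{H_y}V_{\underline w}\le1$. Formula \eqref{tFK}, stopped at $H_y\wedge t_1$, yields
\[
\underline w(t_1,x_1)\ge a_1:=\exp\big\{-\es(x-y)(1/v_0-1/v_c)-CL^{7/10}\big\}.
\]
On the $j$ high cells, $a(t)\cos(\pi(z-x)/j)$ is a subsolution if $a'=a(\es-\delta_{j-C_0}-Ca)$, since $\delta_{j-C_0}=\pi^2/(2j^2)$. Starting from $a(t_1)=a_1$, the amplitude reaches a fixed positive level by time
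\[
t_1+\frac{|\ln a_1|}{\es-\delta_{j-C_0}}+C=(x-y)\theta_{j-C_0}+O(L^{7/10}).
\]
Lemma \ref{hair} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

All times below are at most $\bar t=3L/v_0$. Fix an integer $A$ so large that
\[
e^{\es\bar t}P_L(H_{AL}\le\bar t)\le e^{-\es\bar t-L}.
\]
We shall choose a large constant $A_1$, and then a large integer $G$. Put $\Delta=A_1L\ell^{-3}$, $j=\ell+G$ and $j'=\lceil\ell-\ell^{1/4}\rceil$. The constants $c,C$ in Steps 2 and 3 do not depend on $A_1$ and $G$, provided $\ell$ is large.

\emph{Step 1: a record run.} We claim that, almost surely, the following holds for infinitely many $\ell$.
\begin{enumerate}
\item[(i)] There is a run $[z_0,z_0+j)\subset[L/(2\sqrt\ell),L/\sqrt\ell]$. Outside it, $[-AL,AL]$ does not contain $\ell+1$ consecutive high cells.
\item[(ii)] Every subinterval of $[0,L]$ of length $\Delta$ contains $j'$ consecutive high cells and at least $c\Delta$ low cells.
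\end{enumerate}
Property (ii) holds for all large $\ell$ by the Borel--Cantelli lemma, since $p^{j'}\Delta/\ell$ grows faster than any power of $\ell$.

For (i), take $\ell_i=\lfloor i^{3/2}\rfloor$ with corresponding $L_i$. Let $\mathcal A_i$ be the event in (i) when the cells of $[-AL_{i-1},AL_{i-1}]$ are ignored. For large $i$ these events are independent. There are at least $cL/\sqrt\ell$ possible positions of the run, and each has probability $(1-p)^2p^j$. Given the run, the second requirement has probability at least $(1-p^{\ell+1})^{2AL}\ge c$ by Harris' inequality. Different positions give disjoint events. So $\PP(\mathcal A_i)\ge c\,p^G\ell_i^{-1/2}$, which is not summable, and infinitely many $\mathcal A_i$ occur. The probability that $\ell_i+1$ consecutive high cells meet the ignored interval is at most $CL_{i-1}/L_i$, which is summable. This proves the claim.

Fix a large $\ell$ satisfying (i) and (ii). Let $x_2$ be the midpoint of the run in (i). Let $x_1$ be the midpoint of $j'$ consecutive high cells in $[z_0-2\Delta,z_0-\Delta]$. Stop \eqref{FK} on leaving $(y,AL)$ and use Lemma \ref{up}. For $y\in\{0,-L\}$, $y<x\le L$ and $t\le\bar t$, this gives
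\begin{equation}\label{wup}
w^y(t,x)\le\exp\big\{(\es-\delta_j)(t-(x-y)\theta_j)+CL\ell^{-4}\big\}+e^{-\es\bar t-L}.
\end{equation}

\emph{Step 2: $w^0$ invades $x_1$ before $x_2$.} Let $t'=x_1\theta_{j'-C_0}+L^{3/4}$. By \eqref{theta} and $x_1\le L/\sqrt\ell$,
\[
t'-x_2\theta_j\le-\Delta/v_0+CL\ell^{-13/4}+L^{3/4}\le-cL\ell^{-3}.
\]
Lemma \ref{low} and \eqref{wup} give
\begin{equation}\label{order1}
w^0(t',x_1)\ge1-1/L,\qquad w^0(t',x_2)\le1/L .
\end{equation}

\emph{Step 3: $w^{-L}$ invades $x_2$ before $x_1$.} Let $t''=(x_2+L)\theta_{j-C_0}+L^{3/4}$. We claim that
\begin{equation}\label{order2}
w^{-L}(t'',x_2)\ge1-1/L,\qquad w^{-L}(t'',x_1)\le1/L .
\end{equation}
The first bound is Lemma \ref{low}. For the second, stop \eqref{FK} on leaving $(-L,z_0)$.

Consider first the paths that leave through $z_0$. By \eqref{wup} and \eqref{theta}, for $s\le t''$,
\[
w^{-L}(t''-s,z_0)\le e^{-(\es-\delta_j)s+CL\ell^{-3}}+e^{-\es\bar t-L}.
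\]
Let $\tilde\xi$ equal $\xi$ on $[-L,z_0)$ and $\ei$ elsewhere. It has no run longer than $\ell$, and $\delta_j\le\delta_\ell$. The mirror image of Lemma \ref{spec}, optional stopping and (ii) give
\[
E_{x_1}\Big[e^{\int_0^{H_{z_0}}(\xi(X_s)-\es+\delta_j)\D s};\ H_{z_0}<H_{-L}\Big]\le C\ell e^{-c\Delta}.
\]
So these paths contribute at most $C\ell e^{CL\ell^{-3}-c\Delta}+e^{-L}$. We fix $A_1$ so large that this is at most $1/(2L)$ for large $\ell$.

The paths that leave through $-L$ are bounded by Lemma \ref{up}, with $\ell$ in place of $j$. By \eqref{theta},
\[
t''-(x_1+L)\theta_\ell\le-c(G-C_0)L\ell^{-3}+C\Delta .
\]
We fix $G$ so large that the right-hand side is at most $-L\ell^{-3}$. Then these paths also contribute at most $1/(2L)$. The remaining paths contribute nothing, because the initial datum vanishes on $(-L,z_0)$. This proves \eqref{order2}.

\emph{Step 4: every entire solution invades $x_2$ before $x_1$.} Let $U$ be an entire solution. The function
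\[
W(t,x)=U(t-t'',x)-w^{-L}(t,x)
\]
solves \eqref{lin} with a bounded $V$. At time $0$ it is non-positive to the left of $-L$ and non-negative to the right, and it does not vanish identically. If $U(0,x_1)>1/L$, then $W(t'',x_1)>0$ by \eqref{order2}. Lemma \ref{sturm} then gives $W(t'',x_2)>0$, and so $U(0,x_2)\ge1-1/L$.

Hence $U(0,x_1)\le1/L$ or $U(0,x_2)\ge1-1/L$. In either case, \eqref{order1} gives
\[
\sup_{x\ge0}|w^0(t',x)-U(0,x)|\ge1-2/L .
\]
The time $t'$ does not depend on $U$, and it tends to infinity with $\ell$. This completes the proof of Theorem \ref{T2}.\qed

\end{document}
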